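\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\scp}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Classification of the Semiclassical Measures of the Walsh-Quantized Baker's Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
{\bf Abstract.}
The Walsh-quantized baker's map is a model of quantum chaos in which
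quantum unique ergodicity fails. We determine all of its semiclassical
measures, solving a problem of Anantharaman and Nonnenmacher. They are
the diagonals of the translation- and Fourier-invariant states of a
quantum spin chain. Equivalently, they are the invariant measures that
are symmetric under negation of the digits and whose typical words
violate the fractal uncertainty principle. We also find the exact
exponent for the number of eigenstates near a given measure, and all
possible distributions of entropy among the ergodic components.
Finally, we show that it is undecidable whether some semiclassical
measure satisfies a given finite list of linear conditions.
\end{abstract}
\tableofcontents

\section{Introduction}

\subsection{Background and the problem}
A semiclassical measure is a weak limit of the phase space distributions
of eigenstates of a quantum system, as Planck's constant tends to zero.
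It is invariant under the classical dynamics. A chaotic system has a
great many invariant measures, and a central problem of quantum chaos is
to decide which of them are semiclassical (see, e.g., \cite{dyatlov}).
For negatively curved manifolds, Rudnick and Sarnak \cite{RS}
conjectured that only the Liouville measure occurs, and restrictions
have been proved on the entropy \cite{A} and, for hyperbolic surfaces,
on the support \cite{DJ}. For quantized chaotic maps the corresponding
statement can fail, as Faure, Nonnenmacher and De Bi\`evre \cite{FND}
showed for cat maps. One then wants to know the whole set of limits.

Anantharaman and Nonnenmacher \cite{AN} set out to characterize this set
for the Walsh quantization of the baker's map with $D$ branches. They
proved that a semiclassical measure has entropy at least
$\frac12\log D$, and that its atomic part weighs no more than its
Lebesgue part. They also gave examples, some of them purely singular
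continuous. Gutkin \cite{gutkin} extended the entropy bound to certain
maps with non-constant expansion. More recently, Shou
\cite{shou1,shou2} showed that random eigenbases of the Walsh model
equidistribute, and found the fluctuations of their matrix elements.
These results leave a wide gap between the necessary conditions and the
examples.

Here we close the gap by giving necessary and sufficient conditions, for
every $D\geq2$. Sets of semiclassical measures have been described for
some non-chaotic maps (see, e.g., \cite{FD}), but we know of no
published description for a chaotic system in which quantum unique
ergodicity fails. Our results concern the Walsh quantization only. They
use its tensor structure and do not apply to the Balazs--Voros
quantization of the same map.

\subsection{Summary of the results}
We view the baker's map as the shift on $\Sigma=\ZZ_D^{\ZZ}$. Its
quantization acts on $(\CC^D)^{\otimes k}$, a space of dimension $N=D^k$,
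and is built from the $D\times D$ Fourier matrix $F$. The idea is to
lift the problem from functions to matrices. We embed $C(\Sigma)$ as the
diagonal of the spin chain algebra $\cA=\bigotimes_{\ZZ}M_D(\CC)$. On
$\cA$, one step of the quantum evolution is the shift, and $k$ steps
are conjugation by $F$ at every site. A sequence of eigenstates
therefore produces a state of $\cA$ with both symmetries. We prove that
nothing more is required:
\[
 \mu\text{ is semiclassical}\iff
 \mu\text{ is the diagonal of a shift- and Fourier-invariant state.}
\]

The condition can also be stated without the spin chain. Restrict the
matrix $F^{\otimes k}$ to the rows and columns indexed by words whose
statistics are close to $\mu$. Suppose that $\mu$ is shift-invariant and
symmetric under $x\mapsto-x$. Then either the norm of this submatrix is
$O(N^{-\delta})$ for some $\delta>0$, when the required closeness is
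strict enough, or it always tends to $1$. The first alternative is a
fractal uncertainty principle in the sense of \cite{DJ2}. The second
holds exactly when $\mu$ is semiclassical. That the principle can fail
for the Walsh transform was pointed out by Demeter \cite{demeter}.

The lift also counts eigenstates. The largest orthonormal family of
eigenstates concentrating near $\mu$ has about $e^{k\sigma(\mu)}$
members, where $\sigma(\mu)$ is the largest mean von Neumann entropy of
a symmetric state with diagonal $\mu$. This many can be found in every
eigenspace.

\subsection{Further results and the plan of the paper}
In section 2 we define the model and the spin chain, and give examples.
One of them shows that ergodic symmetric measures of entropy arbitrarily
close to $\log D$ can fail to be semiclassical.

In section 3 we state the classification (Theorem~\ref{main}), the
counting formula (Theorem~\ref{count}) and the description of the
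entropies of the ergodic components (Theorem~\ref{entropy}). For $D=2$
we give some sharp constants, and an undecidability result
(Theorem~\ref{undec}) which limits how explicit any classification can
be.

In section 4 we pass from eigenstates to states of the chain and back.
As in \cite{FND,AN}, we make eigenstates by summing a vector over its
orbit. To remove all interference between the terms we insert a marker,
a device from symbolic dynamics. Section 5 contains the proofs of the
theorems.

\section{The Walsh-quantized baker's map}

\subsection{Words and Husimi measures}
Fix $D\geq2$. Let $\Sigma=\ZZ_D^{\ZZ}$ with the shift $(Tx)_j=x_{j+1}$.
The coding $q=0.x_1x_2\ldots$, $p=0.x_0x_{-1}\ldots$ maps $\Sigma$
continuously onto the torus and carries $T$ to the baker's map. The
uniform Bernoulli measure, denoted $\Leb$, goes to Lebesgue measure. We
work on $\Sigma$; the limit measures on the torus are the images of
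those on $\Sigma$. Let $\cM$ be the compact space of probability
measures on $\Sigma$, with the weak topology. We write $h(\mu)$ for the
Kolmogorov--Sinai entropy. A measure is \emph{even} if it is invariant
under $\iota(x)=-x$, which is automatic for $D=2$.

Let $e_a$, $a\in\ZZ_D$, be the standard basis of $\CC^D$, and let
$F=(D^{-1/2}e^{-2\pi iab/D})_{a,b}$. Since $F^2e_a=e_{-a}$, the order $r$
of $F$ is $2$ if $D=2$ and $4$ otherwise. The quantum map \cite{AN} is
the unitary operator on $\cH_k=(\CC^D)^{\otimes k}$ given by
\[
 B_k(v_1\otimes\dots\otimes v_k)=v_2\otimes\dots\otimes v_k\otimes F^*v_1 .
\]
We have $B_k^k=(F^*)^{\otimes k}$, so every eigenvalue $z$ satisfies
$z^{rk}=1$. An \emph{eigenstate} is a unit eigenvector. Scalar products
are linear in the second variable.

Fix integers $\ell=\ell(k)$ with $\ell\to\infty$ and $k-\ell\to\infty$.
The \emph{Husimi measure} $W_\psi$ of a unit vector $\psi\in\cH_k$ gives
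the cylinder with digits $x_{\ell-k+1},\dots,x_\ell$ the mass
\[
 \bigl|\scp{e_{x_1}\otimes\dots\otimes e_{x_\ell}\otimes
 F^*e_{x_{\ell-k+1}}\otimes\dots\otimes F^*e_{x_0}}{\psi}\bigr|^2,
\]
and is proportional to $\Leb$ on each such cylinder. A measure is
\emph{semiclassical} if it is the limit of $W_{\psi_k}$ for eigenstates
$\psi_k$ of $B_k$, along some sequence $k\to\infty$.

For a word $x\in\ZZ_D^k$, let $\nu_x$ be the invariant probability
measure on the orbit of the periodic sequence $\ldots xxx\ldots$. For
$U\subset\cM$, let $P_{k,U}$ be the orthogonal projection onto the span
of the vectors $e_x=e_{x_1}\otimes\dots\otimes e_{x_k}$ with
$\nu_x\in U$. Put
\[
 \beta_k(U)=\|P_{k,U}\,F^{\otimes k}\,P_{k,U}\| .
\]

\subsection{Construction of measures from the spin chain}
For a finite interval $I\subset\ZZ$ let
$\cA_I=\bigotimes_{j\in I}M_D(\CC)$. Elements of these algebras are
called \emph{local}, and $\cA$ is the norm closure of their union. Let
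$\tau$ be the automorphism that moves site $j$ to site $j+1$, and let
$\phi$ act as $a\mapsto FaF^*$ at every site. They commute. We identify
$C(\Sigma)$ with the diagonal subalgebra, so that $\tau f=f\circ T$ and
$\phi^2f=f\circ\iota$. The restriction of a state $\eta$ to $C(\Sigma)$
is a measure $\mu_\eta\in\cM$, which we call its \emph{diagonal}. Set
\[
 \cI=\{\text{states }\omega\text{ of }\cA:\
 \omega\circ\tau=\omega=\omega\circ\phi\}.
\]
This set is convex and weak$^*$ compact. The diagonal of each of its
elements is shift-invariant and even.

We use three known facts.
\begin{enumerate}
\item[(F1)] For $b\geq1$, a $\tau^b$-invariant state is the barycentre of
a unique probability measure on the extreme, or \emph{ergodic},
$\tau^b$-invariant states. An ergodic state $\eta$ satisfies
$\frac1n\sum_{j<n}\eta(a\,\tau^{jb}a')\to\eta(a)\eta(a')$
\cite[\S4.3]{BR}. Hence $\mu_\eta$ and $\mu_{\eta\circ\phi}$ are
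$T^b$-ergodic.
\item[(F2)] The entropy $S(\rho)=-\Tr\rho\log\rho$ is subadditive. If
$\rho_m$ is the density matrix on $[1,m]$ of a $\tau$-invariant state
$\eta$, then $s(\eta)=\lim S(\rho_m)/m$ exists and equals
$\inf S(\rho_m)/m$ \cite[\S6.2]{BR}.
\item[(F3)] Take two orthonormal bases of $\CC^n$ whose mutual scalar
products all have modulus $n^{-1/2}$. The Shannon entropies of the
diagonals of a density matrix $\rho$ in these bases add up to at least
$\log n+S(\rho)$ \cite{berta,FL}.
\end{enumerate}
Applying (F3) to $\rho_m$ and the bases $e_x$ and $F^{\otimes m}e_x$, we
get, for every $\tau$-invariant state $\eta$,
\begin{equation}\label{uncert}
 h(\mu_\eta)+h(\mu_{\eta\circ\phi})\geq\log D+s(\eta).
\end{equation}

\subsection{Examples}
\begin{example}[Bernoulli measures]\label{bern}
The Bernoulli measure with weights $(p_a)$ is the diagonal of a state in
$\cI$ if and only if $(p_a)$ is the diagonal of a $D\times D$ density
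matrix $\rho$ commuting with $F$. For one direction, restrict the state
to one site. For the other, take the product state $\rho^{\otimes\ZZ}$.
\end{example}

\begin{example}[Scars]
Extend any invariant measure $\nu$ to the state $\eta$ whose density
matrices are diagonal. Then $\mu_{\eta\circ\phi}=\Leb$, so the state
$\frac14\sum_{j=0}^3\eta\circ\phi^j\in\cI$ has diagonal
$\frac14(\nu+\iota_*\nu)+\frac12\Leb$.
\end{example}

\begin{example}[Matrix products]
Let $A_a$, $a\in\ZZ_D$, be square matrices and $E$ a density matrix,
with $\sum A_aA_a^*=I$ and $\sum A_a^*EA_a=E$. Write
$A_x=A_{x_1}\cdots A_{x_m}$. The Gram matrices
$\rho_m(x,y)=\Tr(A_y^*EA_x)$ define a $\tau$-invariant state \cite{FNW},
whose diagonal is a Kusuoka measure \cite{kusuoka}. Conjugating $\rho_m$
by $F^{\otimes m}$ replaces $A_a$ by $\sum_bF_{ab}A_b$. So the state
lies in $\cI$ whenever $\sum_bF_{ab}A_b=VA_aV^*$ for all $a$, with $V$ a
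unitary commuting with $E$.
\end{example}

\begin{example}[An obstruction at high entropy]\label{parity}
Let $m$ be a positive integer not divisible by $D$. Let $K$ consist of
the sequences that can be cut into consecutive blocks of length $m$,
each with digit sum $0$ in $\ZZ_D$. Independent uniform blocks, with a
uniform starting phase, give an even ergodic measure on $K$ of entropy
$(1-1/m)\log D$. Nevertheless no $\omega\in\cI$ has $\mu_\omega(K)=1$.

Suppose otherwise. By (F1) there is a $\tau^m$-ergodic state $\eta$ for
which each of $\mu_\eta$ and $\mu_{\eta\circ\phi}$ has zero block sums
for one fixed cutting. Let $Z_I(x)=\exp(2\pi i\sum_{j\in I}x_j/D)$. Then
$\eta(Z_I)=\eta(\phi Z_J)=1$ for all blocks $I$ of the first cutting and
$J$ of the second. A state that equals $1$ on two unitaries equals $1$
on their group commutator. Here the commutator is the scalar
$\exp(\pm2\pi i|I\cap J|/D)$. Thus $D$ divides every $|I\cap J|$.
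Summing over $J$ shows that $D$ divides $m$, a contradiction.
\end{example}

\section{Results}

\subsection{The set of semiclassical measures}
\begin{theorem}\label{main}
For a shift-invariant $\mu\in\cM$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\mu$ is semiclassical.
\item[(b)] $\mu=\mu_\omega$ for some $\omega\in\cI$.
\item[(c)] $\mu$ is even, and $\beta_k(U)\to1$ for every neighbourhood
$U$ of $\mu$.
\item[(d)] $\mu$ is even, and there are no neighbourhood $U$ of $\mu$
and $\delta>0$ such that $\beta_k(U)\leq D^{-\delta k}$ for all large $k$.
\end{enumerate}
If these conditions hold and $z_k$ is any sequence with $z_k^{rk}=1$,
then for all large $k$ there are eigenstates $\psi_k$ with
$B_k\psi_k=z_k\psi_k$ and $W_{\psi_k}\to\mu$.
\end{theorem}

In particular, the set of semiclassical measures is convex. It does not
change if one restricts to a subsequence of $k$ or prescribes the
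eigenvalues.

To count eigenstates, define
\[
 \sigma(\mu)=\sup\{s(\omega):\omega\in\cI,\ \mu_\omega=\mu\},
\]
with $\sup\emptyset=\log0=-\infty$. For $U\subset\cM$, let $N_k(U)$ be the
largest size of an orthonormal family of eigenstates of $B_k$ whose
Husimi measures all lie in $U$. Define $N_k(U,z)$ in the same way, using
only the eigenvalue $z$.

\begin{theorem}\label{count}
For every open $U\subset\cM$ and every closed $C\subset\cM$,
\begin{align}
 \liminf_{k\to\infty}\frac1k\log\min_{z^{rk}=1}N_k(U,z)
 &\geq\sup_{\mu\in U}\sigma(\mu),\label{lower}\\
 \limsup_{k\to\infty}\frac1k\log N_k(C)
 &\leq\sup_{\mu\in C}\sigma(\mu).\label{upper}
\end{align}
Moreover, $\sigma(\mu)\leq2h(\mu)-\log D$ for every invariant $\mu$.
\end{theorem}

\begin{remark}
A semiclassical measure has $\sigma(\mu)\geq0$, so the last inequality
contains the bound $h(\mu)\geq\frac12\log D$ of \cite{AN}.
Example~\ref{parity} shows that no entropy threshold below $\log D$ is
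sufficient. Large deviation upper bounds for atypical eigenstates of
spin Hamiltonians were obtained by Mori \cite{mori}. In the present
model \eqref{lower} supplies a matching lower bound.
\end{remark}

The \emph{entropy distribution} of an invariant measure is the law of
the entropy of its ergodic components.

\begin{theorem}\label{entropy}
A probability measure $\Lambda$ on $[0,\log D]$ is the entropy
distribution of a semiclassical measure if and only if
\begin{equation}\label{dom}
 \Lambda([0,t])\leq\Lambda([\log D-t,\log D])
 \qquad\text{for all }0\leq t\leq\log D.
\end{equation}
\end{theorem}

\begin{remark}
Brooks \cite{brooks} proved the analogue of \eqref{dom} as a necessary
condition for cat maps. For $t=0$ it says that the whole zero entropy
part, and not just the atomic part as in \cite{AN}, weighs no more than
the Lebesgue part.
\end{remark}

\subsection{Specialisation to the binary baker's map}
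Now let $D=2$, and write $H(p)=-p\log p-(1-p)\log(1-p)$.

\begin{corollary}\label{binary}
\begin{enumerate}
\item[(i)] The Bernoulli measure with weights $(p,1-p)$ is semiclassical
if and only if $|2p-1|\leq1/\sqrt2$.
\item[(ii)] Let $0<\delta<1/(2\sqrt2)$ and
$C=\{\mu:\mu(x_1=0)\geq\frac12+\delta\}$. Then
$\frac1k\log N_k(C)\to H(\frac12+\sqrt2\,\delta)$.
\item[(iii)] As $\mu$ ranges over the semiclassical measures,
$\mu(x_1=x_2)$ ranges over the interval
$[\frac12-\frac1\pi,\frac12+\frac1\pi]$.
\end{enumerate}
\end{corollary}

Questions like (iii) cannot be settled by any general procedure.

\begin{theorem}\label{undec}
Let $D=2$. No algorithm decides, given a subshift of finite type
$K\subset\Sigma$ and a locally constant function $v:\Sigma\to\ZZ$,
whether there is a semiclassical measure $\mu$ with $\mu(K)=1$ and
$\int v\,d\mu<0$.
\end{theorem}

Here $K$ is given by its forbidden words, so the input is a finite list
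of linear conditions on the masses of cylinders.

\section{Eigenstates and states of the chain}

\subsection{Winding the chain around a ring}
Write $a^{(j)}$ for the matrix $a$ placed at site $j$. For
$1\leq j\leq k$ and $n\in\ZZ$, put
\[
 \pi_k(a^{(j+nk)})=(F^naF^{-n})^{(j)},
\]
an operator on $\cH_k$. On each $\cA_I$ with $|I|\leq k$ this defines a
unital $*$-homomorphism, and the definitions agree on intersections.
From the formula for $B_k$ we have $B_k^*a^{(j)}B_k=a^{(j+1)}$ for $j<k$
and $B_k^*a^{(k)}B_k=(FaF^*)^{(1)}$. Hence, for $a\in\cA_I$ with
$|I|\leq k$,
\begin{equation}\label{egorov}
 B_k^*\pi_k(a)B_k=\pi_k(\tau a),\qquad \pi_k(\tau^ka)=\pi_k(\phi a).
\end{equation}
The definition of the Husimi measure says that, for a locally constant
function $f$ and all large $k$,
\begin{equation}\label{husimi}
 \int f\,dW_\psi=\scp\psi{\pi_k(f)\psi}.
\end{equation}

\begin{lemma}\label{limit}
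Let $\varrho_k$ be density matrices on $\cH_k$ commuting with $B_k$,
for a sequence $k\to\infty$. There is $\omega\in\cI$ such that, along a
subsequence, $\Tr(\varrho_k\pi_k(a))\to\omega(a)$ for all local $a$, and
$\limsup S(\varrho_k)/k\leq s(\omega)$.
\end{lemma}
\begin{proof}
For $k\geq|I|$, the map $a\mapsto\Tr(\varrho_k\pi_k(a))$ is a state of
$\cA_I$. A diagonal argument gives a limit state $\omega$ of $\cA$. By
\eqref{egorov}, $\Tr(\varrho_k\pi_k(a))$ is unchanged when $a$ is
replaced by $\tau a$, and therefore also when $a$ is replaced by
$\phi a$. Thus $\omega\in\cI$.

The marginals of $\varrho_k$ on all intervals of $m$ sites in $[1,k]$
equal one matrix $\varrho_{k,m}$. By subadditivity,
$S(\varrho_k)\leq\frac km S(\varrho_{k,m})+m\log D$. Let $k\to\infty$ and
then $m\to\infty$.
\end{proof}

\subsection{Marked product vectors}\label{marked}
We now go in the other direction. Fix $\omega\in\cI$ and integers
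$m\geq L\geq1$. All asymptotics in this subsection are for $k\to\infty$,
uniformly in the choices made below.

The density matrix $\rho_m$ of $\omega$ commutes with $F^{\otimes m}$.
Choose an orthonormal basis $(\xi_\alpha)$ of joint eigenvectors, with
$\rho_m\xi_\alpha=p_\alpha\xi_\alpha$. Choose also unit vectors
$u_0,u_1\in\CC^D$ with $Fu_0=u_0$ and $Fu_1=\zeta u_1$, where $\zeta$ is a
primitive $r$th root of unity. For $u_0$ one can normalise $e_0+Fe_0$,
and $u_1$ exists because $F$ has order $r\in\{2,4\}$. These two vectors
are orthogonal.

Put $n=\lfloor k/(m+1)\rfloor-5$, and fix integers $n_\alpha\geq0$ with
sum $n$ and $n_\alpha/n\to p_\alpha$. For each sequence
$\alpha_1,\dots,\alpha_n$ in which every $\alpha$ occurs $n_\alpha$
times, let
\begin{equation}\label{w}
 w=u_1^{\otimes R}\otimes u_0^{\otimes R'}\otimes
 (\xi_{\alpha_1}\otimes u_0)\otimes\dots\otimes(\xi_{\alpha_n}\otimes u_0),
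\end{equation}
where $4m+2\leq R\leq4m+5$ and $R'=k-n(m+1)-R\geq1$. For given $R$, these
are eigenvectors of $F^{\otimes k}$ with a common eigenvalue, and
increasing $R$ by one multiplies that eigenvalue by $\zeta$. Given $z$
with $z^{rk}=1$, we can therefore choose $R$ so that $B_k^kw=z^kw$.

Let $\mathcal W$ be the resulting orthonormal family. By Stirling's
formula and (F2),
\begin{equation}\label{size}
 \frac1k\log|\mathcal W|\longrightarrow\frac{S(\rho_m)}{m+1}
 \geq\frac m{m+1}\,s(\omega).
\end{equation}

Let $a\in\cA_{[1,L]}$. Let $a_0,\dots,a_{k-1}$ be operators on $\cH_k$ of
norm at most $\|a\|$, with $a_j=\tau^ja$ whenever $j+L\leq k$. Then, for
$w\in\mathcal W$,
\begin{equation}\label{mean}
 \Bigl|\frac1k\sum_{j=0}^{k-1}\scp w{a_jw}-\omega(a)\Bigr|
 \leq\frac{2L}{m+1}\|a\|+o(1).
\end{equation}
Indeed, the indices $j$ for which $[j+1,j+L]$ lies within one of the
blocks $\xi_{\alpha_i}$ have proportion $1-L/(m+1)+o(1)$. They
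contribute
\[
 \sum_{t=0}^{m-L}\sum_\alpha n_\alpha\scp{\xi_\alpha}{(\tau^ta)\xi_\alpha}
 =n(m-L+1)\,\omega(a)+o(k)
\]
to the sum, and every other term has modulus at most $\|a\|$.

Regard the $k$ sites as a circle. The next lemma shows that no local
operator connects two different rotations of the vectors \eqref{w}.

\begin{lemma}\label{marker}
Let $k$ be large, $w,w'\in\mathcal W$ and $j\not\equiv0\pmod k$. If $Q$
acts only on an arc $J$ of at most $m$ sites, then
$\scp{w'}{QB_k^jw}=0$.
\end{lemma}
\begin{proof}
Mark the sites where \eqref{w} displays $u_0$ or $u_1$ by $0$ or $1$.
The $1$s form an arc of length $R$, whose two neighbours are marked $0$.
Every arc of $m+1$ sites that avoids the $1$s contains a $0$.

The operator $B_k^j$ rotates the sites and applies powers of $F$ to
them. Hence $B_k^jw$ has tensor factors $u_0$ and $u_1$, up to phases,
at the rotated marks. It suffices to find a site outside $J$ marked $0$
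in one of $w'$, $B_k^jw$ and $1$ in the other.

Let $I\neq I'$ be the arcs of $1$s of these two vectors. For large $k$,
the set $I\setminus I'$ is an arc. If it has at least $3m+2$ sites, then
it contains an arc of $m+1$ sites disjoint from $J$. That arc contains
a $0$ of the second vector, as required.

Otherwise $I\cap I'$ is an arc of at least $m+1$ sites. One of its
neighbours belongs to $I$ and is adjacent to $I'$, and the other belongs
to $I'$ and is adjacent to $I$. The marks disagree at both of them, and
$J$ is too short to contain both.
\end{proof}

\begin{lemma}\label{eigen}
For large $k$, the vectors
$\psi_w=k^{-1/2}\sum_{j=0}^{k-1}z^{-j}B_k^jw$, $w\in\mathcal W$, are
orthonormal and satisfy $B_k\psi_w=z\psi_w$. If $a$ is supported on an
interval of $L$ sites, then
\[
 |\scp{\psi_w}{\pi_k(a)\psi_w}-\omega(a)|\leq\frac{2L}{m+1}\|a\|+o(1).
\]
\end{lemma}
\begin{proof}
The eigenvalue equation follows from $B_k^kw=z^kw$, and orthonormality
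from Lemma~\ref{marker} with $Q=I$. By \eqref{egorov} we may translate
$a$ into $\cA_{[1,L]}$. For $0\leq i,j<k$ with $i\neq j$,
Lemma~\ref{marker} gives
\[
 \scp{B_k^iw}{\pi_k(a)B_k^jw}=\scp w{\pi_k(\tau^ia)B_k^{j-i}w}=0 .
\]
Hence
$\scp{\psi_w}{\pi_k(a)\psi_w}=\frac1k\sum_j\scp w{\pi_k(\tau^ja)w}$, and
\eqref{mean} applies.
\end{proof}

\subsection{A fractal uncertainty principle}
\begin{lemma}\label{fup}
Let $\mu$ be shift-invariant. Suppose that no $\tau$-invariant state
$\eta$ has $\mu_\eta=\mu_{\eta\circ\phi}=\mu$. Then there are a
neighbourhood $U$ of $\mu$ and $\delta>0$ such that
$\beta_k(U)\leq D^{-\delta k}$ for all large $k$.
\end{lemma}
\begin{proof}
The pairs $(\mu_\eta,\mu_{\eta\circ\phi})$, with $\eta$ invariant under
$\tau$, form a compact convex set that misses $(\mu,\mu)$. By the
Hahn--Banach theorem, approximation and normalisation, there are real
locally constant functions $f,g$ such that
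\begin{equation}\label{separate}
 \int f\,d\mu=\int g\,d\mu=0,\qquad
 \eta(f+\phi g)\leq-1\quad\text{for all $\tau$-invariant }\eta.
\end{equation}
After a translation, both depend only on the sites $[1,L]$ for some $L$.

On $\cH_k$, let $A$ be the sum of the $k$ cyclic translates of $f$, and
$G$ the sum of the $k$ cyclic translates of $\phi g$. Here we rotate the
sites without applying $F$. For large $k$ we have
\begin{equation}\label{top}
 A+G\leq-\tfrac34k.
\end{equation}
If not, take top eigenvectors of $A+G$ along a sequence violating
\eqref{top}, and average their vector states over the rotations. A
limit of these averages is a $\tau$-invariant state with
$\eta(f+\phi g)\geq-\frac34$, contrary to \eqref{separate}.

The terms of $A$ commute with each other, and each term of $G$ overlaps
at most $2L$ of them. Therefore
\[
 \|e^{tA}Ge^{-tA}-G\|\leq k\|g\|\bigl(e^{4L\|f\|t}-1\bigr)\leq ctk,
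 \qquad 0\leq t\leq1,
\]
with $c$ independent of $k$. The operator $V(t)=e^{tA}e^{tG}$ satisfies
$V'=(A+e^{tA}Ge^{-tA})V$. By \eqref{top}, every $\xi\neq0$ has
$\frac d{dt}\log\|V(t)\xi\|\leq(-\frac34+ct)k$. So
\[
 \|V(t)\|\leq\exp\bigl(k(-\tfrac34t+\tfrac c2t^2)\bigr).
\]

Let $P$ and $Q$ be the spectral projections of $A$ and $G$ for the
interval $[-k/4,\infty)$. Since $PQ=(Pe^{-tA})V(t)(e^{-tG}Q)$, we get
\[
 \|PQ\|\leq\exp\bigl(k(-\tfrac14t+\tfrac c2t^2)\bigr).
\]
This decays exponentially for a small fixed $t$. Finally, let $U$ be the
set of $\nu$ with $\int f\,d\nu>-\frac14$ and $\int g\,d\nu>-\frac14$.
Then $P_{k,U}\leq P$ and $\phi(P_{k,U})\leq Q$, so
$\beta_k(U)=\|P_{k,U}\,\phi(P_{k,U})\|\leq\|PQ\|$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{count}}
Let $\omega\in\cI$ with $\mu_\omega\in U$. There are $\varepsilon>0$ and
finitely many locally constant functions $f_i$ such that $U$ contains
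every $\nu$ with $|\int f_i\,d\nu-\omega(f_i)|<\varepsilon$ for all $i$.
Fix $L$ so that each $f_i$ is supported on an interval of $L$ sites, and
take $m$ large. By Lemma~\ref{eigen} and \eqref{husimi}, we have
$W_{\psi_w}\in U$ for all large $k$, all $z$ and all $w\in\mathcal W$.
By \eqref{size}, the left side of \eqref{lower} is at least
$\frac m{m+1}s(\omega)$. Letting $m\to\infty$ proves \eqref{lower}.

Next let $t$ be a real number smaller than the left side of
\eqref{upper}. For infinitely many $k$ there is a nonempty orthonormal
family of at least $e^{kt}$ eigenstates with Husimi measures in $C$. Fix
a metric on $\cM$. Partition $\cM$ into at most $k$ sets, with diameters
tending to zero uniformly as $k\to\infty$. One of the sets contains the
Husimi measures of at least $e^{kt}/k$ members of the family. Along a
subsequence, these measures converge uniformly to some $\mu\in C$.

Let $\varrho_k$ be the normalised projection onto the span of those
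members. It commutes with $B_k$, and $S(\varrho_k)\geq kt-\log k$.
Lemma~\ref{limit} and \eqref{husimi} give $\omega\in\cI$ with
$\mu_\omega=\mu$ and $s(\omega)\geq t$. This proves \eqref{upper}. The
last assertion of the theorem is \eqref{uncert} for $\eta\in\cI$. \qed

\subsection{Proof of Theorem \ref{main}}
Lemma~\ref{limit}, applied to the projections onto the eigenstates,
shows that (a) implies (b).

If (b) holds, then $\sigma(\mu)\geq0$. By \eqref{lower}, every
neighbourhood $U$ of $\mu$ has $N_k(U,z_k)\geq1$ for all large $k$. A
diagonal argument gives the final assertion of the theorem, and hence
(a).

We show that (b) implies (c). The measure $\mu=\mu_\omega$ is even. A
neighbourhood $U$ of $\mu$ contains all invariant $\nu$ with
$|\int f_i\,d\nu-\omega(f_i)|<\varepsilon$, for some $\varepsilon>0$ and
finitely many functions $f_i$ of the sites $[1,L]$. Take $m$ large and a
vector $w$ as in \eqref{w}. Choose a word $x$ with probability
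$|\scp{e_x}w|^2$. It consists of independent blocks of length at most
$m$, so the cyclic average $\int f_i\,d\nu_x$ has variance $O(1/k)$. By
\eqref{mean}, its mean is within $\varepsilon/2$ of $\omega(f_i)$ for
large $k$. Chebyshev's inequality gives $\|w-P_{k,U}w\|\to0$. Since $w$
is an eigenvector of $F^{\otimes k}$,
\[
 1\geq\beta_k(U)\geq1-2\|w-P_{k,U}w\|\longrightarrow1 .
\]

Clearly (c) implies (d). If (d) holds, Lemma~\ref{fup} gives a
$\tau$-invariant state $\eta$ with $\mu_\eta=\mu_{\eta\circ\phi}=\mu$.
Since $\mu$ is even, all four states $\eta\circ\phi^j$ have diagonal
$\mu$. Their average lies in $\cI$, which proves (b). \qed

\subsection{Proof of Theorem \ref{entropy}}
Let $\mu=\mu_\omega$ with $\omega\in\cI$, and let
$\omega=\int\eta\,d\Pi(\eta)$ be the decomposition into $\tau$-ergodic
states. By (F1), $\mu=\int\mu_\eta\,d\Pi(\eta)$ is the ergodic
decomposition of $\mu$. By uniqueness, $\Pi$ is invariant under
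$\eta\mapsto\eta\circ\phi$. Thus $h(\mu_\eta)$ and
$h(\mu_{\eta\circ\phi})$ both have the entropy distribution of $\mu$ as
their law. Their sum is at least $\log D$ by \eqref{uncert}, and
\eqref{dom} follows.

Conversely, assume \eqref{dom}. It says that $\Lambda$ stochastically
dominates its image under $t\mapsto\log D-t$. Hence the quantile
function $\gamma$ of $\Lambda$ satisfies
$\gamma(u)+\gamma(1-u)\geq\log D$ for almost every $u\in(0,1)$. For such
$u$ put
\[
 a=1-\frac{\gamma(u)}{\log D},\qquad a'=1-\frac{\gamma(1-u)}{\log D},
\]
so that $a+a'\leq1$. Let $E_0$ be the projection onto $e_0$. On the
circle $[0,1)$ define $\rho(y)$ to be $E_0$ on $[0,a)$, $FE_0F^*$ on
$[1-a',1)$, and $I/D$ elsewhere. Fix an irrational $\theta$ and set
\[
 \eta_u=\int_0^1\bigotimes_{j\in\ZZ}\rho(y+j\theta)\,dy .
\]
This state is invariant under $\tau$ and $\phi^2$.

Its diagonal is obtained from an independent uniform sequence by setting
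$x_j=0$ whenever $y+j\theta\in[0,a)$. This is a factor of the product of
an irrational rotation and a Bernoulli shift, so it is ergodic. Among
$n$ consecutive sites, the set of those forced to be zero takes at most
$2n$ values. Conditional on that set, the $n$ digits have average
entropy $n(1-a)\log D$. Hence $h(\mu_{\eta_u})=\gamma(u)$. In the same
way, $\mu_{\eta_u\circ\phi}$ is ergodic with entropy $\gamma(1-u)$.

The state $\frac12\int_0^1(\eta_u+\eta_u\circ\phi)\,du$ lies in $\cI$,
and its diagonal has entropy distribution $\Lambda$. By
Theorem~\ref{main}, this diagonal is semiclassical. \qed

\subsection{Proof of Corollary \ref{binary}}
For $D=2$, the density matrices commuting with $F$ are $(I+cF)/2$ with
$|c|\leq1$. Such a matrix gives the digit $0$ probability
$\frac12+\frac c{2\sqrt2}$, and its entropy is $H(\frac{1+c}2)$. Now (i)
follows from Example~\ref{bern}.

By (F2), the product state maximises the mean entropy for a given
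one-site marginal. So the supremum of $\sigma$ is
$H(\frac12+\sqrt2\delta)$, both on $C$ and on its interior. Thus (ii)
follows from Theorem~\ref{count}.

Let $Z=\operatorname{diag}(1,-1)$ and $X=FZF$. For $\omega\in\cI$,
\[
 \mu_\omega(x_1=x_2)=\tfrac12+\tfrac14\,\omega(Z\otimes Z+X\otimes X).
\]
The operator on the right is fixed by $\phi$, so its expectation has the
same range on $\cI$ as on all $\tau$-invariant states. Up to a rotation
of the spins it is the interaction of the isotropic XY chain, whose
extreme energies per site are $\pm4/\pi$ \cite{LSM}. This proves (iii).
\qed

\subsection{Proof of Theorem \ref{undec}}
We reduce from the problem of whether a Turing machine $\mathsf M_0$
halts on the blank tape. Encoding a computation in a Hamiltonian goes
back to Feynman and Kitaev. Bausch, Cubitt, Lucia and P\'erez-Garc\'ia
\cite{BCLP} encoded halting in the energy density of a chain, by cutting
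the chain into finite segments. We use segments too, but give a direct
construction, since our Hamiltonian must have the form $f+\phi g$ with
$f$ and $g$ diagonal.

\subsubsection{A quadratic form that detects halting}
From $\mathsf M_0$ construct a deterministic one-tape machine
$\mathsf M$ as follows. Started in its initial state on any tape,
$\mathsf M$ writes two end markers and simulates $\mathsf M_0$ on a blank
tape between them. It moves the markers outwards when it needs more
space, and it accepts if $\mathsf M_0$ halts. We arrange that the head
moves left or right at every step. We also keep a step counter modulo
$3$ in the state, so that no configuration returns after two steps.

Let $\mathcal C_n$ be the set of configurations of $\mathsf M$ on a tape
of $n$ cells. Call a configuration initial or accepting if its state is
so. Let $c^+$ be the successor of $c$. It is undefined if $c$ is
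accepting, if no instruction applies, or if the head would leave the
tape. Then $\mathsf M_0$ halts if and only if, for some $n$, an initial
configuration in $\mathcal C_n$ leads to an accepting one.

Let $\kappa\geq1$ be the number of instructions, so that a configuration
has at most $\kappa$ predecessors. Put $\lambda=\kappa+1$. Define a real
symmetric matrix $H_n$ on $\CC^{\mathcal C_n}$ by
\begin{equation}\label{Hn}
 \scp\psi{H_n\psi}=\sum_{c\text{ not accepting}}|\lambda\psi(c)-\psi(c^+)|^2
 -\sum_{c\text{ initial}}|\psi(c)|^2,
\end{equation}
where $\psi(c^+)=0$ if $c^+$ is undefined. An off-diagonal entry of $H_n$
is $-\lambda$ if one configuration is the successor of the other, and
$0$ otherwise. A diagonal entry is an integer determined by the state,
the scanned cell and its two neighbours, where a neighbour may be an end
of the tape.

\begin{lemma}\label{halting}
All the matrices $H_n$ are positive semidefinite if and only if
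$\mathsf M_0$ does not halt.
\end{lemma}
\begin{proof}
The form splits over the connected components of the graph with edges
$\{c,c^+\}$. On a component with no accepting configuration, the first
sum in \eqref{Hn} is at least
$(\lambda-\sqrt\kappa)^2\|\psi\|^2\geq\|\psi\|^2$, so the form is
nonnegative. It is also nonnegative on a component with no initial
configuration.

If a component contains an accepting configuration, then by determinism
all its members lead to that configuration. So a component containing
both kinds exists, for some $n$, exactly when $\mathsf M_0$ halts. On
such a component let $\psi(c)=\lambda^{-t(c)}$, where $t(c)$ is the time
to acceptance. The first sum in \eqref{Hn} then vanishes and the second
is positive.
\end{proof}

\subsubsection{Encoding in two bases}
Let $\Gamma$ be the alphabet consisting of a wall $\#$, two copies $a^L$
and $a^R$ of each tape symbol, and the head letters $(q,a)$, where $q$
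is a state. A word or sequence over $\Gamma$ is \emph{admissible} if it
obeys two rules:
\begin{itemize}
\item the letter after $\#$ or $a^L$ is some $b^L$ or a head letter;
\item the letter after a head letter or $a^R$ is some $b^R$ or $\#$.
\end{itemize}
The words between consecutive walls are then exactly the configurations.
An admissible word without walls has at most one head. Every admissible
word extends to an admissible two-sided sequence. A step of $\mathsf M$
is a \emph{move} of one of the forms
\[
 (q,a)\,b^R\to \tilde a^L\,(\tilde q,b),\qquad
 b^L\,(q,a)\to(\tilde q,b)\,\tilde a^R .
\]

Take a chain of \emph{registers}, each made of $d=|\Gamma|^2$ binary
sites indexed by $\Gamma^2$. The \emph{code} of $y\in\Gamma^{\ZZ}$ has a
single digit $1$ in register $i$, at the place $(y_i,y_{i+1})$. Let
$\Delta$ be the set of differences modulo $2$ between the codes of two
admissible sequences related by a move at the letters $0,1$. Its
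elements are supported in the registers $-1,0,1$, so $\Delta$ is finite.

Suppose that the codes of admissible sequences $y,y'$ differ by an
element of $\Delta$. They agree outside the registers $-1,0,1$, so $y$
and $y'$ agree outside the letters $0,1$. The difference in register $0$
determines the unordered pair $\{y_0y_1,\,y'_0y'_1\}$, which therefore
consists of the two sides of a move. Hence two admissible sequences have
codes differing by an element of $\Delta$ if and only if they are
related by a move at the letters $0,1$.

Let $f$ be a locally constant integer function on the binary sequences
with the following values on admissible codes. If $y_0$ is a head
letter, $f$ is the diagonal entry of \eqref{Hn} determined by
$y_{-1}y_0y_1$. Otherwise $f=0$. Let
\[
 g(x)=-\lambda\sum_{u\in\Delta}(-1)^{u\cdot x}.
\]
The automorphism $\phi$ turns the function $(-1)^{u\cdot x}$ into the
operator $e_x\mapsto e_{x+u}$.

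\begin{lemma}\label{registers}
$\mathsf M_0$ halts if and only if there is a state $\eta$ of the
register chain such that $\eta$ is invariant under the register shift,
its diagonal is carried by the admissible codes, and
$\eta(f+\phi g)<0$.
\end{lemma}
\begin{proof}
Let $Q_M$ be the sum of the translates of $f+\phi g$ by $1,\dots,M$
registers, regarded as an operator on the registers $-2,\dots,M+3$. If
the diagonal of a state is carried by the admissible codes, then its
density matrix on these registers is supported on the span of the codes
of admissible words. Compress $Q_M$ to that span.

By the property of $\Delta$ just proved, the compression preserves the
positions of the walls. For fixed walls, the space is a tensor product
over the segments that they delimit, and the operator is a sum with one
term for each segment. A segment of length $n$ contributes $H_n$, except
for a bounded number of segments near the two ends. Each exceptional
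segment has at most one head. Its symmetric matrix thus has at most
$\kappa+2$ nonzero entries in each row, all bounded, so its norm is
bounded independently of $M$.

If $\mathsf M_0$ does not halt, Lemma~\ref{halting} now gives
$M\eta(f+\phi g)=\eta(Q_M)\geq-O(1)$ for every invariant $\eta$ whose
diagonal is carried by the admissible codes. Hence
$\eta(f+\phi g)\geq0$.

If $\mathsf M_0$ halts, take a unit vector $\psi$ with
$\scp\psi{H_n\psi}<0$. On $n+1$ registers, form the superposition of the
codes of the words $\#c\#$ with amplitudes $\psi(c)$. Repeat this vector
periodically, and average the product state over $n+1$ register shifts.
The resulting state has
$\eta(f+\phi g)=\scp\psi{H_n\psi}/(n+1)<0$.
\end{proof}

\subsubsection{Synchronisation}
It remains to pass from the register shift to the symmetries $\tau$ and
$\phi$. Lay out the sites of $\Sigma$ with a large period $b$. In each
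period, the sites $1,\dots,d$ hold a register, and the sites $d+1,d+2$
form a \emph{pair}. Each remaining site gets one of four colours
$0,1,+,-$. We require:
\begin{itemize}
\item[$(*)$] for every $t\not\equiv0\pmod b$ and all colours $c,c'$,
there is a site $j$ of colour $c$ such that $j+t$ has colour $c'$.
\end{itemize}
For given $t$ there are at least $b/3-d-2$ disjoint sets $\{j,j+t\}$ of
coloured residues. A random colouring thus violates $(*)$ with
probability at most $16b(15/16)^{b/3-d-2}$, which is less than $1$ for
large $b$. So a suitable period and colouring can be found by search.

Define two closed $T^b$-invariant subsets of $\Sigma$.
\begin{itemize}
\item In $K_0$, the registers hold an admissible code, the two digits of
each pair are equal, and the sites of colour $0$ and $1$ carry the
digits $0$ and $1$ respectively.
\item In $K_1$, the two digits of each pair differ, and the sites of
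colour $+$ and $-$ carry the digits $0$ and $1$ respectively.
\end{itemize}
Call the $2b$ sets $T^tK_i$, $0\leq t<b$, \emph{pieces}, and let $K$ be
their union. Any window of $b+1$ sites distinguishes the pieces. This
follows from $(*)$ when the values of $t$ differ, and from the condition
on pairs when they agree.

Suppose that all subwords of length $3b$ of a sequence occur in $K$.
Overlapping windows then determine the same piece, and the sequence
satisfies the local conditions defining that piece. So $K$ is a subshift
of finite type, and its forbidden words can be computed. We can also
compute a locally constant integer function $v$ that equals $f$ on
$K_0$, equals $g$ on $K_1$, and vanishes on the other pieces.

Suppose that $\mathsf M_0$ halts, and take $\eta$ from
Lemma~\ref{registers}. Extend it to a $\tau^b$-invariant state of $\cA$
by placing $e_0,e_1,Fe_0,Fe_1$ at the sites of colours $0,1,+,-$, and
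placing $(e_0\otimes e_0-e_1\otimes e_1)/\sqrt2$ at each pair. The
operator $F\otimes F$ sends this last vector to
$(e_0\otimes e_1+e_1\otimes e_0)/\sqrt2$. Hence $\mu_\eta(K_0)=1$ and
$\mu_{\eta\circ\phi}(K_1)=1$. The average $\omega$ of the $2b$ states
$\eta\circ\tau^t\phi^i$ lies in $\cI$, and
\[
 \mu_\omega(K)=1,\qquad
 \int v\,d\mu_\omega=\frac1{2b}\,\eta(f+\phi g)<0 .
\]
By Theorem~\ref{main}, $\mu_\omega$ is semiclassical.

Conversely, suppose that a semiclassical measure $\mu_\omega$, with
$\omega\in\cI$, is carried by $K$ and has $\int v\,d\mu_\omega<0$. Then
$\omega(v+\phi v)<0$. By (F1), there is a $\tau^b$-ergodic state $\eta$
with $\eta(v+\phi v)<0$ such that $\mu_\eta$ and $\mu_{\eta\circ\phi}$
are carried by single pieces $T^tK_i$ and $T^{t'}K_{i'}$.

No site can have a prescribed digit in both pieces, because the
one-site density matrix cannot be the projection onto both some $e_a$
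and some $Fe_{a'}$. By $(*)$ this forces $t=t'$, and then $i\neq i'$.
Since $\eta(v+\phi v)\neq0$, we have $t=0$. Replacing $\eta$ by
$\eta\circ\phi$ if necessary, we may assume $i=0$. Then
$\eta(f+\phi g)=\eta(v+\phi v)<0$. Restricting $\eta$ to the registers
and applying Lemma~\ref{registers}, we conclude that $\mathsf M_0$ halts.

An algorithm as in the theorem would therefore decide the halting
problem. \qed

\end{document}
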